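\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\w}{\wedge}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\G}{\mathrm{G}_2}
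\newcommand{\sG}{\widetilde{\mathrm{G}}_2}
\newcommand{\dR}[1]{H^{#1}_{\mathrm{dR}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Do}{\mathring{D}^q}
\newcommand{\ep}{\varepsilon}

\title{A criterion for the relative \(h\)-principle for closed stable forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The relative \(h\)-principle for a class of closed stable forms is shown to be equivalent to the existence of one path of closed forms on the torus.  Such paths are constructed by induction on the dimension, using a single hyperplane at each step.  This decides the relative \(h\)-principle for every class of stable forms except \(\G\) 3-forms: it fails for 1-forms, volume forms and symplectic forms, and it holds in all other cases.  Six of these cases are new, namely the stable 3-forms and 5-forms in 8 dimensions.

For \(\G\) 3-forms the question is reduced to the 7-torus, but is not settled.  It is proven, however, that every degree 3 cohomology class on a closed spin 7-manifold contains a closed, uniformly positive \(\G\) 3-form with bounded measurable coefficients.
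\end{abstract}
\maketitle

\section{Introduction}

For \(1 \le p \le n\), write \(\Lambda^p_n = \bigwedge^p(\R^n)^*\).  A \(p\)-form on an oriented \(n\)-manifold \(M\) is a \emph{\(\sigma_0\)-form}, where \(\sigma_0 \in \Lambda^p_n\), if in oriented frames its values lie in the \(\GL_+(n;\R)\)-orbit of \(\sigma_0\).  The space of these forms is denoted \(\Omega^p_{\sigma_0}(M)\).  The form \(\sigma_0\) is \emph{stable} if its orbit is open \cite{Hit}.  Manifolds are allowed to be non-compact and to have boundary.

We use the definition of the relative \(h\)-principle given by Mayther \cite{May1}.  Consider a possibly empty polyhedron \(A \subset M\), an integer \(q \ge 0\), and continuous maps \(\alpha: D^q \to \dR{p}(M)\) and \(\mathfrak{F}_0: D^q \to \Omega^p_{\sigma_0}(M)\) such that:
\begin{enumerate}
\item if \(s \in \partial D^q\), then \(\mathfrak{F}_0(s)\) is closed and represents \(\alpha(s)\);
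\item on some neighbourhood of \(A\), every \(\mathfrak{F}_0(s)\) is closed and represents the restriction of \(\alpha(s)\).
\end{enumerate}
Then \(\sigma_0\)-forms \emph{satisfy the relative \(h\)-principle} if, for all such data, there is a homotopy \(\mathfrak{F}_t: D^q \to \Omega^p_{\sigma_0}(M)\) such that:
\begin{enumerate}
\setcounter{enumi}{2}
\item \(\mathfrak{F}_t\) is independent of \(t\) over \(\partial D^q\) and on a neighbourhood of \(A\);
\item every \(\mathfrak{F}_1(s)\) is closed and represents \(\alpha(s)\).
\end{enumerate}
Since the orientation of \(M\) can be reversed, this property depends only on the \(\GL(n;\R)\)-orbit of \(\sigma_0\).

For \(2 \le p \le n-2\), the following cases are known.  The first were stable 2-forms in odd dimensions (McDuff \cite{McD}), \(\G\) 4-forms (Crowley--Nordstr\"om \cite{CN}) and \(\SL(3;\C)\) 3-forms (Donaldson \cite{Don}).  The main theorem of \cite{May1} added stable \((n-2)\)-forms for \(n \ge 5\), and \(\sG\) 3-forms and 4-forms.  Mayther \cite{May2} subsequently treated \(\SL(3;\R)^2\) 3-forms.  Apart from symplectic forms, this leaves \(\G\) 3-forms and six classes in 8 dimensions: the 3-forms and the 5-forms with stabiliser \(\PSU(3)\), \(\SL(3;\R)\) or \(\PSU(1,2)\).  Our main result covers every case except \(\G\) 3-forms.

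\begin{Thm}[\S\S\ref{sec-initial} and \ref{sec-8}]\label{main}
Let \(\sigma_0 \in \Lambda^p_n\) be stable, and suppose that it is not \(\GL(7;\R)\)-equivalent to a \(\G\) 3-form.  Then \(\sigma_0\)-forms satisfy the relative \(h\)-principle if and only if \(\sigma_0\) is neither a 1-form, nor a volume form, nor a symplectic form.  In particular, all stable 3-forms and all stable 5-forms in 8 dimensions satisfy the relative \(h\)-principle.
\end{Thm}

Take \(A = \emptyset\) and \(\alpha\) constant.  Recall also that, by \cite[Thm.\ 1.3]{May1}, the relative \(h\)-principle forces the Hitchin functional \(\sigma \mapsto \int_M vol_\sigma\) to be unbounded above in each cohomology class, provided that the stabiliser of \(\sigma_0\) in \(\GL_+(n;\R)\) lies in \(\SL(n;\R)\).  This gives:

\begin{Cor}
Let \(\sigma_0\) be a stable \(p\)-form on \(\R^8\), with \(p = 3\) or \(5\).  Let \(M\) be an oriented 8-manifold which admits \(\sigma_0\)-forms, and let \(\alpha \in \dR{p}(M)\).  Then the inclusion into \(\Omega^p_{\sigma_0}(M)\) of the space of closed \(\sigma_0\)-forms representing \(\alpha\) is a weak homotopy equivalence.  In particular this space is non-empty.  If \(M\) is closed, the Hitchin functional is unbounded above on it.
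\end{Cor}

For example, every parallelisable 8-manifold carries exact forms of all six types.

Theorem \ref{main} rests on a necessary and sufficient condition for the relative \(h\)-principle.  Write \(\T^n = \R^n/\Z^n\), and regard elements of \(\Lambda^p_n\) as constant forms on \(\T^n\).

\begin{Defn}
A form \(\sigma_0 \in \Lambda^p_n\), not necessarily stable, is \emph{deflatable} if there are \((p-1)\)-forms \(\gamma_t\) on \(\T^n\), depending smoothly on \(t \in [0,1]\), such that \(\gamma_0 = 0\) and
\[
(1-t)\sigma_0 + \dd\gamma_t \in \Omega^p_{\sigma_0}(\T^n) \quad \text{for all } t \in [0,1].
\]
\end{Defn}

\begin{Thm}\label{criterion}
Let \(\sigma_0\) be stable.  Then \(\sigma_0\)-forms satisfy the relative \(h\)-principle if and only if \(\sigma_0\) is deflatable.
\end{Thm}

Deflatability can be passed from a hyperplane to the whole space.  Let \(\theta\) be the last coordinate on \(\R^n = \R^{n-1} \oplus \R\).  As in \cite{May1}, for \(\tau \in \Lambda^p_{n-1}\) put:
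\[
\N_{\sigma_0}(\tau) = \left\{ \nu \in \Lambda^{p-1}_{n-1} ~\middle|~ \theta \w \nu + \tau \text{ lies in the \(\GL_+(n;\R)\)-orbit of } \sigma_0 \right\}.
\]

\begin{Thm}\label{hyperplane}
Let \(\sigma_0 = \theta \w \nu + \tau\) be stable.  Suppose that \(\tau\) is deflatable, and that the path component of \(\nu\) in \(\N_{\sigma_0}(\tau)\) has convex hull \(\Lambda^{p-1}_{n-1}\).  Then \(\sigma_0\) is deflatable.
\end{Thm}

The sufficient condition in \cite[Thm.\ 1.4]{May1} asks for this convex hull property for \emph{every} \(\tau\).  That condition fails for \(\SL(3;\R)^2\) 3-forms, for which \cite{May2} uses the convex integration with avoidance of Mart\'inez-Aguirre--del Pino \cite{MdP}.  Theorem \ref{hyperplane} involves only one \(\tau\), which we are free to choose, so degenerate hyperplanes can be ignored.  It gives short new proofs of all the known cases as well.

We do not know whether \(\G\) 3-forms are deflatable.  If they are, then \(S^7\) carries a closed \(\G\)-structure, and whether it does is a well-known open problem (see e.g.\ \cite{FF}).  We can solve the existence problem when discontinuous forms are allowed.

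\begin{Thm}\label{Linfty}
Let \(M\) be a closed, oriented, spin 7-manifold and let \(\alpha \in \dR{3}(M)\).  There is a bounded measurable 3-form \(\phi\) on \(M\) which is closed as a current and represents \(\alpha\), and which has the following property.  On an open set of full measure, \(\phi\) is smooth and takes values in a compact subset of the bundle of \(\G\) 3-forms.
\end{Thm}

Thus an obstruction to the existence of closed \(\G\)-structures cannot be of a kind which persists for bounded measurable forms.  The symplectic obstruction \([\omega]^k \neq 0\), by contrast, is of that kind.

Several standard ideas enter the proofs.  Theorem \ref{criterion} uses the holonomic approximation of Eliashberg--Mishachev \cite{EM1,EM2} to confine the problem to small cells, a common first step in \(h\)-principle arguments (see e.g.\ \cite{BEM}).  The loops in the proof of Theorem \ref{hyperplane} are those of Gromov's convex integration \cite{Gro}.  The iteration behind Theorem \ref{Linfty} is modelled on Tartar's four-point configuration \cite{Tar} and its use by M\"uller--\v{S}ver\'ak \cite{MS}.

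\section{Preliminaries}

\subsection{Stable forms}\label{sec-stable}

Let \(e_i\) and \(\theta^i\) be the standard bases of \(\R^n\) and \((\R^n)^*\), and write \(\theta^{ij\ldots k} = \theta^i \w \theta^j \w \dots \w \theta^k\).  Each \(\Lambda^p_n\) has its Euclidean norm.  Every \(\GL_+(n;\R)\)-orbit in \(\Lambda^p_n\) is invariant under multiplication by positive scalars.

A form \(\sigma\) is stable precisely when the forms \(\theta^i \w (e_j \hk \sigma)\) span \(\Lambda^p_n\).  So the stable forms are a Zariski open subset of \(\Lambda^p_n\), which is dense whenever it is non-empty.  Also, stable forms can exist only if \(\binom{n}{p} \le n^2\).  For \(3 \le p \le n-3\), this leaves:
\begin{equation}\label{list}
(p,n) = (3,6),\ (3,7),\ (4,7),\ (3,8),\ (5,8).
\end{equation}
The following parts of the classification will be needed; see \cite[\S\S2.1, 3 and 9]{May1} and \cite{LPV}.
\begin{itemize}
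\item The stable 2-forms are those of maximal rank.
\item The stable \((2k-1)\)-forms on \(\R^{2k+1} = \R \oplus \C^k\), \(k \ge 2\), are the orbit of \(\theta^1 \w \omega^{k-1}\), where \(\omega\) is the standard symplectic form on \(\C^k\).
\item Every stable 4-form on \(\R^6\) is \(\pm\omega^2\) for some symplectic form \(\omega\).
\item The stable 3-forms on \(\R^7\) make up two \(\GL(7;\R)\)-orbits.
\end{itemize}
The first of these two orbits contains the standard \(\G\) 3-form:
\[
\varphi_0 = \theta^{123} + \theta^1 \w \left(\theta^{45} + \theta^{67}\right) + \theta^2 \w \left(\theta^{46} - \theta^{57}\right) - \theta^3 \w \left(\theta^{47} + \theta^{56}\right).
\]
Elements of the second are called \emph{split}; up to sign, they are the \(\sG\) 3-forms.  Two split forms are:
\begin{equation}\label{split}
P_0 = \varphi_0 - 2\theta^{123} \quad \text{and} \quad P_1 = \theta^{147} + \theta^{156} - \theta^{237} + \theta^{246} - \theta^{345}.
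\end{equation}
The 1-form \(\varphi_0(v,w,\cdot)\) has norm \(|v \w w|\).  Hence a stable 3-form \(\tau\) on \(\R^7\) is split whenever \(\tau(v,w,\cdot) = 0\) for some linearly independent \(v\) and \(w\).

\begin{Lem}\label{generic}
If \(\Lambda^p_{n-1}\) contains a stable form, then every stable \(p\)-form on \(\R^n\) has a stable restriction to some hyperplane.
\end{Lem}

\begin{proof}
Restriction \(\Lambda^p_n \to \Lambda^p_{n-1}\) is a linear surjection.  It therefore sends an open orbit to an open set, and this meets the dense set of stable forms.
\end{proof}

\subsection{Families of forms}

Spaces of forms have the topology of locally uniform convergence of all derivatives.  A \emph{family} of forms on \(M\) is a continuous map \(D^q \to \Omega^*(M)\).  Its support is a subset of \(D^q \times M\), and \(\dd\) differentiates along \(M\) only.  Write \(\Do = D^q \setminus \partial D^q\).

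Two results will be quoted.  The first is part of Mayther's Hodge-type decomposition.

\begin{Thm}[{\cite[Thm.\ 1.5]{May1}}]\label{splitting}
For any manifold \(M\), the projection from closed \(p\)-forms to \(\dR{p}(M)\) has a continuous linear right inverse \(\iota\), and \(\dd: \Omega^{p-1}(M) \to \dd\Omega^{p-1}(M)\) has a continuous linear right inverse \(\delta_M\).
\end{Thm}

The second is a special case of parametric holonomic approximation.

\begin{Thm}[{\cite[\S1.2]{EM1}, \cite[Thm.\ 3.1.2]{EM2}}]\label{HAT}
Let \(\Sigma \subset \R^n\) be a compact polyhedron of positive codimension, let \(e\) be a family of \(p\)-forms with compact support in \(\Do \times \R^n\), and let \(\eta > 0\).  Then there are a continuous family of diffeomorphisms \(h_s\) of \(\R^n\) with \(|h_s - \Id| < \eta\), and a family of \((p-1)\)-forms \(\widetilde\beta\) defined on an open neighbourhood of
\[
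\widetilde\Sigma = \{(s,h_s(x)) \mid s \in D^q,\ x \in \Sigma\}
\]
in \(D^q \times \R^n\), such that \(|\widetilde\beta| < \eta\) and \(|\dd\widetilde\beta - e| < \eta\).
\end{Thm}

To obtain this statement, first approximate \(e\) by a family which is smooth in \(s\).  Then apply the cited theorem to a family of formal 1-jets of \((p-1)\)-forms which has value 0 and formal exterior derivative \(e\), and which depends linearly on \(e\).  For \(s\) near \(\partial D^q\) this family vanishes, and so is holonomic.

\section{The relative \(h\)-principle for deflatable forms}

This section proves Theorem \ref{criterion}.  Fix a stable \(\sigma_0 \in \Lambda^p_n\) and write \(U\) for its \(\GL_+(n;\R)\)-orbit.  The first step is to rescale a deflating path.  The result is a path in the fixed class \([\sigma_0]\) along which larger and larger errors can be tolerated.

\begin{Lem}\label{inflate}
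Suppose that \(\sigma_0\) is deflatable.  Then there are \(\ep > 0\) and \(\Z^n\)-periodic \((p-1)\)-forms \(\Gamma_r\) on \(\R^n\), depending smoothly on \(r \ge 0\), such that \(\Gamma_0 = 0\) and:
\begin{equation}\label{robust}
\sigma_0 + (\dd\Gamma_r)(y) + b \in U \quad \text{for all } r \ge 0,\ y \in \R^n \text{ and } b \in \Lambda^p_n \text{ with } |b| \le (1+r)\ep.
\end{equation}
\end{Lem}

\begin{proof}
The values of the forms \((1-t)\sigma_0 + \dd\gamma_t\) make up a compact subset of \(U\).  Choose \(\ep\) so that its closed \(\ep\)-neighbourhood lies in \(U\).  Put \(t = r/(1+r)\) and \(\Gamma_r = (1+r)\gamma_t\).  Then \(\sigma_0 + \dd\Gamma_r = (1+r)\big((1-t)\sigma_0 + \dd\gamma_t\big)\), and \(U\) is invariant under positive scalars.
\end{proof}

The next proposition replaces an arbitrary compactly supported summand of a \(\sigma_0\)-form by an exact one.  No form in the hypotheses is required to be closed.

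\begin{Prop}\label{local}
Suppose that \(\sigma_0\) is deflatable.  Let \(W \subseteq \R^n\) be open, let \(\sigma\) be a family of \(\sigma_0\)-forms on \(W\), and let \(e\) be a family of \(p\)-forms with compact support in \(\Do \times W\).  Then there are a family of \((p-1)\)-forms \(\beta\) and a homotopy from \(\sigma\) to \(\sigma - e + \dd\beta\) through families of \(\sigma_0\)-forms.  Moreover, outside some compact subset of \(\Do \times W\), \(\beta\) vanishes and the homotopy is constant.
\end{Prop}

\begin{proof}
Let \(\ep\) and \(\Gamma_r\) be as in Lemma \ref{inflate}.

\emph{Step 1: a grid on which \(\sigma\) is almost constant.}  Choose a smooth function \(\chi\) with compact support in \(\Do \times W\) which equals 1 near \(\supp e\).  Let \(E \subset W\) be the projection of \(\supp\chi\).

Given \(x_0 \in W\), the map \(s \mapsto \sigma_s(x_0) \in U\) lifts to a continuous map \(g: D^q \to \GL_+(n;\R)\) with \(g_s^*\sigma_0 = \sigma_s(x_0)\), because \(D^q\) is contractible.  As \(D^q\) is compact, \(x_0\) has an open neighbourhood \(V \subseteq W\) such that:
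\begin{equation}\label{adapted}
\left|(g_s^{-1})^*\sigma_s(x) - \sigma_0\right| \le \ep/4 \quad \text{for all } (s,x) \in D^q \times V.
\end{equation}
Here and below, \(g_s^*\) acts on the values of a form and does not move the base point.

Fix finitely many such pairs \((V,g)\) whose sets \(V\) cover a compact neighbourhood of \(E\).  Divide \(\R^n\) into a grid of closed cubes of side \(\delta\), and let \(\mathcal{Q}\) be the finite set of cubes at distance at most \(\delta\) from \(E\).  For small \(\delta\), we may assign to each \(Q \in \mathcal{Q}\) one of the pairs \((V,g)\) such that \(V\) contains the \(\delta\)-neighbourhood of \(Q\).  Put \(\Sigma = \bigcup_{Q \in \mathcal{Q}} \partial Q\).

\emph{Step 2: removing the error near the walls.}  Apply Theorem \ref{HAT} to \(\Sigma\) and \(e\), with \(\eta < \delta\).  Let \(\kappa\) be a smooth function with values in \([0,1]\) which equals 1 near \(\widetilde\Sigma\) and has compact support in the domain of \(\widetilde\beta\).  Define:
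\[
\beta' = \kappa\chi\widetilde\beta, \qquad b = \kappa\big(\dd(\chi\widetilde\beta) - e\big), \qquad \sigma' = \sigma + b, \qquad e' = e + b - \dd\beta'.
\]
The families \(\beta'\), \(b\) and \(e'\) are supported in \(\supp\chi\).  Also \(e'\) vanishes near \(\widetilde\Sigma\), and:
\begin{equation}\label{same}
\sigma' - e' = \sigma - e + \dd\beta'.
\end{equation}
Since \(\chi e = e\), we have \(b = \kappa\big(\chi(\dd\widetilde\beta - e) + \dd\chi \w \widetilde\beta\big)\).  Thus \(|b| = O(\eta)\), with a constant which depends only on \(\chi\).  Take \(\eta\) so small that \(|(g_s^{-1})^*b| \le \ep/4\) for each of the finitely many maps \(g\).

If \((s,x) \in \supp\chi\), then \(h_s^{-1}(x)\) is within \(\delta\) of \(E\), so \(x \in h_s(Q)\) for some \(Q \in \mathcal{Q}\).  Moreover \(h_s(Q) \subset V\), where \((V,g)\) is the pair assigned to \(Q\).  By \eqref{adapted}:
\begin{equation}\label{close}
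\left|(g_s^{-1})^*(\sigma + tb) - \sigma_0\right| \le \ep/2 \quad \text{on } h_s(Q), \text{ for all } t \in [0,1].
\end{equation}
By \eqref{robust} with \(r=0\), the linear homotopy from \(\sigma\) to \(\sigma'\) therefore consists of \(\sigma_0\)-forms.

The sets
\[
\Omega_Q = \{(s,h_s(x)) \mid s \in \Do,\ x \in \operatorname{int} Q\} \subset \Do \times W
\]
are open and pairwise disjoint, and they cover \(\supp\chi \setminus \widetilde\Sigma\).  Hence \(e' = \sum_Q e_Q\), where \(e_Q\) has compact support in \(\Omega_Q\).  Note that we have no control over the size of \(e_Q\).

\emph{Step 3: absorbing the error in each cell.}  Fix \(Q\), with its map \(g\).  Choose \(R > 0\) such that \(|(g_s^{-1})^*e_Q| \le R\ep/4\).  Choose a smooth function \(r\) with values in \([0,R]\) and compact support in \(\Omega_Q\), equal to \(R\) on \(\supp e_Q\).  Then \(|(g_s^{-1})^*e_Q| \le r\ep/4\) everywhere.  For \(N > 0\) and \(t \in [0,1]\), set:
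\[
\beta_Q(s,x) = \frac{1}{N}\, g_s^*\big(\Gamma_{r(s,x)}(Ng_sx)\big), \qquad \omega_t(s,x) = g_s^*\big((\dd\Gamma_{t\,r(s,x)})(Ng_sx)\big).
\]
In the second formula, the subscript of \(\Gamma\) is held fixed when \(\dd\) is applied.  Since \(\Gamma_0 = 0\), both families are supported in \(\supp r\), and \(\omega_0 = 0\).  By the chain rule:
\[
\dd\beta_Q - \omega_1 = \frac{1}{N}\, \dd r \w g_s^*\big((\partial_r\Gamma_r)(Ng_sx)\big).
\]
By periodicity, the right-hand side is uniformly \(O(1/N)\).  Fix \(N\) such that \(|(g_s^{-1})^*(\dd\beta_Q - \omega_1)| \le \ep/4\).

Now follow the two homotopies
\[
\sigma' + \omega_t \qquad \text{and then} \qquad \sigma' + \omega_1 + t\,(\dd\beta_Q - \omega_1 - e_Q), \qquad t \in [0,1].
\]
Apply \((g_s^{-1})^*\) and use \eqref{close}.  On \(\Omega_Q\), the first homotopy then differs from \(\sigma_0 + \dd\Gamma_{tr}\) by at most \(\ep/2\).  The second differs from \(\sigma_0 + \dd\Gamma_r\) by at most \(\ep/2 + \ep/4 + r\ep/4 \le (1+r)\ep\).  By \eqref{robust}, both consist of \(\sigma_0\)-forms.

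Carrying this out in all of the disjoint sets \(\Omega_Q\), we arrive at \(\sigma' - e' + \sum_Q \dd\beta_Q\).  By \eqref{same}, this equals \(\sigma - e + \dd\beta\) with \(\beta = \beta' + \sum_Q\beta_Q\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose first that \(\sigma_0\) is deflatable, and let \(M\), \(A\), \(\alpha\) and \(\mathfrak{F}_0\) satisfy conditions (1) and (2) of the introduction.

We begin by finding a family \(c\) of closed forms, not necessarily stable, with the required classes and boundary values.  Let \(Y\) be an open neighbourhood of \(A\) on which (2) holds.  Let \(\psi\) be a smooth function which is supported in \(Y\) and equals 1 on an open neighbourhood \(Y'\) of \(A\).  Using Theorem \ref{splitting}, define:
\[
c'(s) = \iota\alpha(s) + \dd\Big(\psi\,\delta_Y\big((\mathfrak{F}_0(s) - \iota\alpha(s))|_Y\big)\Big).
\]
This form is closed, represents \(\alpha(s)\) and equals \(\mathfrak{F}_0(s)\) on \(Y'\).  For \(s \in \partial D^q\), the form \(\mathfrak{F}_0(s) - c'(s)\) is exact and vanishes on \(Y'\).  Put:
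\[
c(s) = c'(s) + |s|\,(\mathfrak{F}_0 - c')(s/|s|), \qquad c(0) = c'(0).
\]
Then \(c\) is a family of closed forms with \([c(s)] = \alpha(s)\), and \(\mathfrak{F}_0 - c\) vanishes on \((\partial D^q \times M) \cup (D^q \times Y')\).

The set of points \((s,x)\) at which the segment from \(\mathfrak{F}_0\) to \(c\) consists of \(\sigma_0\)-forms is an open neighbourhood of \(\partial D^q \times M\).  Take a smooth function \(\lambda\) with values in \([0,1]\), supported in this set and equal to 1 near \(\partial D^q \times M\).  Deform \(\mathfrak{F}_0\) linearly to \(\sigma^{(0)} = \mathfrak{F}_0 + \lambda(c - \mathfrak{F}_0)\).  This homotopy satisfies (3), and \(e = \sigma^{(0)} - c\) vanishes near \(\partial D^q \times M\) and on \(D^q \times Y'\).

Choose a locally finite cover of \(M\) by oriented charts \(W_1, W_2, \ldots\), and a subordinate partition of unity \(\psi_j\) with compact supports.  Then \(\psi_je\) has compact support in \(\Do \times (W_j \setminus A)\).  Applying Proposition \ref{local} on \(W_j \setminus A\) for \(j = 1, 2, \ldots\) in turn gives homotopies of families of \(\sigma_0\)-forms from \(\sigma^{(j-1)}\) to
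\[
\sigma^{(j)} = \sigma^{(j-1)} - \psi_je + \dd\beta_j.
\]
If the chart meets \(\partial M\), first extend \(\sigma^{(j-1)}\) and \(\psi_je\) across the boundary by Seeley's continuous linear extension operator \cite{See}.  Then pass to a neighbourhood of the projection of \(\supp(\psi_je)\) on which the first extension is still a family of \(\sigma_0\)-forms, and cut off the second extension there.

The \(j\)th homotopy changes the forms only over a compact subset of \(W_j \setminus A\).  By local finiteness, the homotopies can be concatenated, with the \(j\)th run during the time interval \([1-2^{1-j},1-2^{-j}]\), and the result satisfies (3).  It ends at
\[
\sigma^{(0)} - e + \dd\sum\nolimits_j\beta_j = c + \dd\sum\nolimits_j\beta_j,
\]
so (4) holds too.

Conversely, suppose that the relative \(h\)-principle holds, and take \(M = \T^n\) and \(A = \emptyset\).  The case \(q = 0\), \(\alpha = 0\) gives a path of \(\sigma_0\)-forms from the constant form \(\sigma_0\) to an exact form.  Apply the case \(q = 1\) to this path, with \(\alpha(t) = (1-t)[\sigma_0]\).  We obtain a continuous path of closed \(\sigma_0\)-forms \(\rho_t\) with \(\rho_0 = \sigma_0\) and \([\rho_t] = (1-t)[\sigma_0]\).  Put \(\gamma_t = \delta_{\T^n}(\rho_t - (1-t)\sigma_0)\).  Since \(U\) is open, \(\gamma_t\) may be replaced by a close approximation which is smooth in \(t\) and still vanishes at \(t=0\).  Thus \(\sigma_0\) is deflatable.
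\end{proof}

In particular, for stable forms, deflatability depends only on the \(\GL(n;\R)\)-orbit.

\section{Deflatability and hyperplanes}

This section proves Theorem \ref{hyperplane} and then gives a simple test for its convex hull hypothesis.

\begin{proof}[Proof of Theorem \ref{hyperplane}]
Let \(U\) be the orbit of \(\sigma_0\).  Let \(\N_0\) be the path component of \(\nu\) in the open set \(\N_{\sigma_0}(\tau)\).  Use coordinates \((y,z)\) on \(\T^{n-1} \times \R/\Z\), so that \(\theta = \dd z\).

Let \(\tau_t = (1-t)\tau + \dd\gamma_t\) be a deflating path on \(\T^{n-1}\).  The map \(g \mapsto g^*\tau\) is a principal bundle from \(\GL_+(n-1;\R)\) onto the orbit of \(\tau\).  Lifting the paths \(t \mapsto \tau_t(y)\) horizontally for some connection gives a smooth map:
\[
g: [0,1] \times \T^{n-1} \to \GL_+(n-1;\R), \qquad g(0,y) = \Id, \qquad g(t,y)^*\tau = \tau_t(y).
\]
Put \(m(t,y) = (1-t)(g(t,y)^{-1})^*\nu\), so that \(m(0,y) = \nu\).

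The image of \(m\) is compact, so it lies in a simplex.  Each vertex of this simplex is a convex combination of points of \(\N_0\).  Hence there are points \(\nu_0 = \nu, \nu_1, \ldots, \nu_k\) of \(\N_0\) and continuous functions \(w_j(t,y) \ge 0\) such that \(\sum_j w_j = 1\) and \(\sum_j w_j\nu_j = m\).  Choose a smooth path \(\pi: [0,k] \to \N_0\) with \(\pi(j) = \nu_j\).  The set
\[
\mathcal{K} = \left\{\theta \w g(t,y)^*\pi(u) + \tau_t(y) ~\middle|~ t \in [0,1],\ y \in \T^{n-1},\ u \in [0,k]\right\}
\]
is compact.  It lies in \(U\), because its elements are the pullbacks of the forms \(\theta \w \pi(u) + \tau\) by \(g \oplus 1\).  Choose \(\eta > 0\) such that the closed \(2\eta\)-neighbourhood of \(\mathcal{K}\) lies in \(U\).

We claim that there is a smooth function \(f: [0,1] \times \T^{n-1} \times \R/\Z \to [0,k]\) which vanishes at \(t=0\) and for which
\begin{equation}\label{mean}
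\mu(t,y) = \int_0^1 g(t,y)^*\pi(f(t,y,z))\,\dd z \quad \text{satisfies} \quad |\mu(t,y) - (1-t)\nu| \le \eta.
\end{equation}
To see this, first interpolate over a short initial interval of \(t\) between the weights \((1,0,\ldots,0)\) and \((w_0,\ldots,w_k)\).  Since \(m(0,y) = \nu_0\), we obtain continuous weights \(w'_j\) which equal \((1,0,\ldots,0)\) for \(t\) near 0, and for which \(\sum_j w'_j\nu_j\) is uniformly as close to \(m\) as we wish.  Let \(f_0(t,y,\cdot)\) be the step function which takes the values \(0,1,\ldots,k\) on consecutive intervals of lengths \(w'_0,\ldots,w'_k\).  Then:
\[
\int_0^1\pi(f_0)\,\dd z = \sum\nolimits_j w'_j\nu_j.
\]
The function \(f_0(t,y,\cdot)\) depends continuously on \((t,y)\) in \(L^1(\R/\Z)\) and vanishes for \(t\) near 0.  As \(\pi\) is Lipschitz, a sufficiently fine mollification \(f\) of \(f_0\) satisfies \eqref{mean}.

Now define:
\[
\Xi(t,y,z) = \int_0^z \big(g(t,y)^*\pi(f(t,y,z')) - \mu(t,y)\big)\,\dd z' \in \Lambda^{p-1}_{n-1}.
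\]
This is 1-periodic in \(z\) and vanishes at \(t=0\).  For a positive integer \(N\), put \(\widehat\gamma_t = \gamma_t + N^{-1}\Xi(t,y,Nz)\).  Then \(\widehat\gamma_0 = 0\) and:
\[
(1-t)\sigma_0 + \dd\widehat\gamma_t = \Big[\theta \w g^*\pi(f(t,y,Nz)) + \tau_t\Big] + \theta \w \big((1-t)\nu - \mu\big) + N^{-1}(\dd_y\Xi)(t,y,Nz).
\]
The first term lies in \(\mathcal{K}\) and the second has norm at most \(\eta\).  For large \(N\), the third also has norm at most \(\eta\).  So the sum lies in \(U\), and \(\sigma_0\) is deflatable.
\end{proof}

\begin{Defn}
Call \(\tau \in \Lambda^p_{n-1}\) \emph{good} if it is deflatable and is fixed by a compact connected subgroup \(K \subset \GL_+(n-1;\R)\) such that every \(K\)-invariant \((p-1)\)-form equals \(v \hk \tau\) for some \(v \in \R^{n-1}\).
\end{Defn}

\begin{Cor}\label{good}
Let \(\sigma_0\) be stable.  Suppose that its restriction to some hyperplane is isomorphic to a good form.  Then \(\sigma_0\) is deflatable, and \(\sigma_0\)-forms satisfy the relative \(h\)-principle.
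\end{Cor}

\begin{proof}
The conclusion depends only on the \(\GL(n;\R)\)-orbit of \(\sigma_0\), so we may assume that \(\sigma_0 = \theta \w \nu + \tau\) with \(\tau\) good.  The set \(\N_{\sigma_0}(\tau)\) is invariant under three connected groups:
\begin{itemize}
\item the group \(K\);
\item the positive scalars, induced by \(e_n \mapsto \lambda e_n\);
\item the translations by the forms \(v \hk \tau\), induced by the shears \(e_n \mapsto e_n + v\).
\end{itemize}
Hence so are the path component \(\N_0\) of \(\nu\) and its convex hull.  The Haar average of the orbit \(K \cdot \nu\) lies in \(\Conv(\N_0)\).  Being \(K\)-invariant, it equals \(v \hk \tau\) for some \(v\).  Translating, we find that \(0 \in \Conv(\N_0)\).  As \(\Conv(\N_0)\) is open and invariant under positive scalars, it is the whole space.  Now apply Theorems \ref{hyperplane} and \ref{criterion}.
\end{proof}

\section{Initial applications: the previously known cases}\label{sec-initial}

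The results of this section recover those of \cite{McD,CN,Don,May1,May2}, together with the classical case of \((n-1)\)-forms.  They are included because they form the chain of inductive steps which leads to 8 dimensions.

\begin{Prop}\label{base}
For \(n \ge 3\), non-zero \((n-1)\)-forms on \(\R^n\) are deflatable.
\end{Prop}

\begin{proof}
These forms make up a single open orbit.  On \(\T^n\), the vector fields
\[
X_t = (1-t)e_3 + t\big(\cos(2\pi x_3)e_1 + \sin(2\pi x_3)e_2\big)
\]
vanish nowhere.  The forms \(\cos(2\pi x_3)\,e_1 \hk \theta^{1\ldots n}\) and \(\sin(2\pi x_3)\,e_2 \hk \theta^{1\ldots n}\) are exact, since each contains the factor \(\dd x_3\).  So \(X_t \hk \theta^{1\ldots n}\) is a deflating path.
\end{proof}

\begin{Prop}\label{known}
The following stable forms are deflatable:
\begin{enumerate}
\item[(a)] 2-forms on \(\R^{2k+1}\), \(k \ge 1\);
\item[(b)] \((n-2)\)-forms on \(\R^n\), \(n \ge 5\);
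\item[(c)] 3-forms on \(\R^6\);
\item[(d)] 4-forms on \(\R^7\);
\item[(e)] split 3-forms on \(\R^7\).
\end{enumerate}
Moreover, stable \((2k-1)\)-forms on \(\R^{2k+1}\) are good for all \(k \ge 2\).
\end{Prop}

\begin{proof}
In each case we find a good restriction \(\tau\) and apply Corollary \ref{good}.

(a) The case \(k=1\) is Proposition \ref{base}.  For \(k \ge 2\), restrict to a hyperplane containing the kernel.  The result is isomorphic to \(\tau = \theta^{12} + \dots + \theta^{2k-3,2k-2} \in \Lambda^2_{2k}\), which is pulled back from a stable 2-form on \(\R^{2k-1}\).  By induction, the latter has a deflating path on \(\T^{2k-1}\).  The pullback of this path to \(\T^{2k}\) has constant rank \(2k-2\), so it is a deflating path for \(\tau\).  The group \(K = \Un(k-1) \times \SO(2)\) fixes \(\tau\) and fixes no non-zero 1-form.

(b) Some restriction \(\tau\) is a non-zero \((n-2)\)-form on \(\R^{n-1}\).  It is deflatable by Proposition \ref{base} and is fixed by a copy of \(K = \SO(n-2)\).  As a \(K\)-module, \(\Lambda^{n-3}_{n-1} \cong \bigwedge^2\R^{n-2} \oplus \R^{n-2}\).  This has no non-zero invariants, because \(n-2 \ge 3\).

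We next prove the final assertion.  The form \(\tau = \theta^1 \w \omega^{k-1}\) on \(\R \oplus \C^k\) is deflatable by (b), and it is fixed by \(K = \Un(k)\).  The element \(-1 \in K\) acts as \(-1\) on the \((2k-2)\)-forms divisible by \(\theta^1\).  The invariant \((2k-2)\)-forms on \(\C^k\) are dual to the invariant 2-forms, and so are the multiples of \(\omega^{k-1} = e_1 \hk \tau\).  Thus \(\tau\) is good, and hence so is every form in its orbit.

(c) By Lemma \ref{generic}, some restriction is a stable 3-form on \(\R^5\).  We have just shown that such forms are good.

(d) By Lemma \ref{generic}, some restriction is \(\tau = \pm\omega^2\), with \(\omega\) symplectic on \(\R^6\).  It is deflatable by (b) and is fixed by a copy of \(K = \Un(3)\).  Since \(-1 \in K\), no non-zero 3-form is invariant.

(e) The form \(P_1\) of \eqref{split} restricts on \(\ker\theta^4\) to \(\theta^{156} - \theta^{237}\).  This is isomorphic to the stable form \(\tau = \theta^{123} + \theta^{456}\), which is deflatable by (c).  The group \(K = \SO(3) \times \SO(3)\) fixes \(\tau\), and it has no non-zero invariants in \(\Lambda^2_6 \cong \bigwedge^2\R^3 \oplus (\R^3 \otimes \R^3) \oplus \bigwedge^2\R^3\).
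\end{proof}

\section{Stable 3- and 5-forms in 8 dimensions}\label{sec-8}

\begin{Thm}\label{5forms}
All stable 5-forms on \(\R^8\) satisfy the relative \(h\)-principle.
\end{Thm}

\begin{proof}
By Lemma \ref{generic}, some restriction is a stable 5-form on \(\R^7\).  This is good by the final assertion of Proposition \ref{known}, so Corollary \ref{good} applies.
\end{proof}

For 3-forms Lemma \ref{generic} is not enough, since the restriction which it provides might be a \(\G\) 3-form.

\begin{Lem}\label{split-hyp}
Every stable 3-form \(\sigma\) on \(\R^8\) restricts to a split 3-form on some hyperplane.
\end{Lem}

\begin{proof}
The 2-form \(e_1 \hk \sigma\) descends to the 7-dimensional space \(\R^8/\langle e_1\rangle\), where it must have a kernel.  After a change of basis, we may therefore assume that \(\sigma(e_1,e_2,\cdot) = 0\).  By \eqref{split}, \(P_1(e_1,e_2,\cdot) = 0\) as well.  Write \(\tau = \sigma|_{\R^7}\) and regard \(P_1\) as a form on \(\R^8\).

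For small \(u\), the form \(\sigma + uP_1\) lies in the orbit of \(\sigma\), and it restricts to \(\tau + uP_1\) on \(\R^7\).  Since \(P_1\) is stable and stability is a Zariski open condition, \(\tau + uP_1 = u(P_1 + u^{-1}\tau)\) is stable for all but finitely many \(u\).  Finally \((\tau + uP_1)(e_1,e_2,\cdot) = 0\), so this form is split whenever it is stable, by \S\ref{sec-stable}.
\end{proof}

\begin{Thm}\label{3forms}
All stable 3-forms on \(\R^8\) satisfy the relative \(h\)-principle.
\end{Thm}

\begin{proof}
By Lemma \ref{split-hyp} and Corollary \ref{good}, it suffices to show that \(P_0\) is good.  It is deflatable by Proposition \ref{known}(e).  We have:
\[
P_0 = -\theta^{123} + \sum_{i=1}^3 \theta^i \w \omega_i,
\]
where the \(\omega_i\) are orthogonal, have equal length and span the self-dual 2-forms on \(\R^4 = \langle e_4,\ldots,e_7\rangle\).  Let \(K = \SO(4)\) act on \(\R^4\) in the standard way, and on \(\R^3 = \langle e_1,e_2,e_3\rangle\) by the rotation through which it acts on the \(\omega_i\).  Then \(K\) fixes \(P_0\).  None of the summands in
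\[
\Lambda^2_7 \cong \textstyle\bigwedge^2\R^3 \oplus (\R^3 \otimes \R^4) \oplus \bigwedge^2\R^4
\]
contains a non-zero \(K\)-invariant element.  Hence \(P_0\) is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An exact 1-form on \(\T^n\) has a zero.  An exact \(n\)-form on \(\T^n\) has integral 0, and so does the top power of an exact 2-form when \(n\) is even.  So non-zero 1-forms, volume forms and symplectic forms are not deflatable.  By Theorem \ref{criterion}, they do not satisfy the relative \(h\)-principle.

Every other stable form has \(p = n-1\) with \(n \ge 3\), or \(p = 2\) with \(n\) odd, or \(p = n-2\) with \(n \ge 5\), or else \((p,n)\) appears in \eqref{list}.  With the exception of the \(\GL(7;\R)\)-orbit of \(\varphi_0\), all of these are covered by Propositions \ref{base} and \ref{known} (together with Theorem \ref{criterion}) and by Theorems \ref{5forms} and \ref{3forms}.
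\end{proof}

\section{\(\G\) 3-forms}

Theorem \ref{hyperplane} does not apply to \(\varphi_0\).  Every restriction \(\tau\) of \(\varphi_0\) is an \(\SL(3;\C)\) 3-form, and \(\N_{\varphi_0}(\tau)\) is the proper convex cone of 2-forms with positive \((1,1)\)-part \cite{Don}.  The purpose of this section is to prove Theorem \ref{Linfty}.  We start from a smooth closed split form and turn it into a \(\G\) 3-form on a sequence of sets which exhaust \(M\) in measure.

Write \(U_+\) for the \(\GL_+(7;\R)\)-orbit of \(\varphi_0\).  Call \(D \in \Lambda^3_7\) \emph{admissible} if \(P_0 + D \in U_+\) and \(D = \theta \w \nu\) for some 1-form \(\theta\) and 2-form \(\nu\).  (In this section, \(\theta\) is an arbitrary 1-form.)

\begin{Lem}\label{span}
There are admissible forms \(D_1,\ldots,D_m\) such that, for every non-zero \(Y \in \Lambda^3_7\), some \(j\) satisfies \(\langle D_j,Y\rangle > 0\).
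\end{Lem}

\begin{proof}
By compactness of the unit sphere, it suffices to show that a linear functional \(\ell\) which is non-positive on all admissible forms must vanish.

The form \(2\theta^{123}\) is admissible, and hence so is \(D = 2\theta \w \theta^{23}\) for all \(\theta\) near \(\theta^1\).  If \(\theta(v) = 0\), the shear \(x \mapsto x + \theta(x)v\) pulls \(P_0 + D\) back to \(P_0 + D + \theta \w (v \hk P_0)\).  So \(D + \theta \w (v \hk P_0)\) is admissible for all \(v \in \ker\theta\).  Scaling \(v\) gives \(\ell(\theta \w (v \hk P_0)) = 0\) for these \(\theta\) and \(v\).

Thus every \(\theta\) in an open set is an eigenvector of the endomorphism \(\theta \mapsto \ell(\theta \w (\,\cdot\, \hk P_0))\) of \((\R^7)^*\).  This endomorphism is therefore a scalar \(k\):
\begin{equation}\label{trace}
\ell(\theta \w (v \hk P_0)) = k\,\theta(v) \quad \text{for all } \theta \text{ and } v.
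\end{equation}

The forms \(P_0\) and \(\varphi_0\) involve the same seven monomials \(\theta^I\), and any two of the index triples \(I\) share exactly one index.  Let \(H_I\) be the diagonal matrix with entries \(1/3\) at the indices in \(I\) and \(-1/6\) elsewhere.  It acts with weight 1 on \(\theta^I\) and with weight 0 on the other six monomials, and it has trace \(1/3\).  This has two consequences.  First, \eqref{trace} shows that \(\ell\) takes the value \(k/3\) on each of the seven terms of \(P_0\); in particular \(\ell(-\theta^{123}) = \ell(\theta^{145}) = k/3\).  Second, applying \(\exp(uH_{145})\) shows that \(\varphi_0 + a\theta^{145} \in U_+\) for all \(a > -1\).

Hence \(\theta^1 \w (2\theta^{23} + a\theta^{45})\) is admissible for all \(a > -1\), and so \((a-2)k/3 \le 0\) for all such \(a\).  This forces \(k=0\).  Since \(P_0\) is stable, the forms \(\theta \w (v \hk P_0)\) span \(\Lambda^3_7\), and \eqref{trace} gives \(\ell = 0\).
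\end{proof}

Fix an open ball \(B\) centred at \(P_0\) such that \(\overline{B} + D_j \subset U_+\) for all \(j\).  Define bounded open sets:
\[
\mathcal{G} = \bigcup_j (B + D_j) \quad \subset \quad \mathcal{O} = \bigcup_j \bigcup_{s \in [0,1]} (B + sD_j).
\]
The closure of \(\mathcal{G}\) is a compact subset of \(U_+\).

\begin{Lem}\label{gain}
There is \(s_0 > 0\) such that every point of \(\mathcal{O}\) lies in \(B + sD_j\) for some \(j\) and some \(s \in [s_0,1]\).
\end{Lem}

\begin{proof}
Let \(P \in \overline{B}\).  By Lemma \ref{span}, there is \(j\) such that \(P - sD_j \in B\) for all small \(s > 0\).  Hence finitely many of the open sets \(B + sD_j\) with \(s \in (0,1]\) cover \(\overline{B}\).  Their union also contains \(B + sD_j\) for all \(j\) and all \(s \in [0,s_0]\), provided that \(s_0\) is small.  Take \(s_0\) also to be smaller than each of the finitely many values of \(s\) which were used.
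\end{proof}

Write \(|V|\) for the Lebesgue measure of \(V \subset \R^7\).

\begin{Lem}\label{step}
Let \(V \subset \R^7\) be bounded and open, and let \(\phi\) be a smooth 3-form on \(V\) with values in \(\mathcal{O}\).  Then there are a smooth 2-form \(\beta\) with compact support in \(V\), and a finite union of closed cubes \(C \subset V\) with \(|C| \ge s_0|V|/10\), such that \(\phi + \dd\beta\) takes values in \(\mathcal{O}\) on \(V\) and in \(\mathcal{G}\) on \(C\).
\end{Lem}

\begin{proof}
By Lemma \ref{gain} and Vitali's covering theorem, at least half of the measure of \(V\) is covered by finitely many disjoint closed balls \(Z \subset V\) with the following property: for some \(j\) and some \(s \in [s_0,1]\), depending on \(Z\), the form \(\phi - sD_j\) maps \(Z\) into \(B\).

Consider one such ball and write \(D_j = \theta \w \nu\).  Choose a smooth 1-periodic function \(f: \R \to [-s,1-s]\) of mean zero which equals \(1-s\) on an interval of length \(s/2\).  Let \(F\) be a periodic primitive of \(f\).  Let \(\chi\) be a cutoff function with values in \([0,1]\), supported in the interior of \(Z\) and equal to 1 on a ball \(Z'\) with \(|Z'| = |Z|/2\).  On \(Z\), put \(\beta = N^{-1}\chi F(N\theta(x))\nu\).  Then:
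\[
\phi + \dd\beta = \big(\phi - sD_j + O(1/N)\big) + \big(s + \chi f(N\theta(x))\big)D_j.
\]
For large \(N\) the first bracket lies in \(B\), and the coefficient of \(D_j\) always lies in \([0,1]\).  So \(\phi + \dd\beta\) takes values in \(\mathcal{O}\).  It takes values in \(\mathcal{G}\) at those \(x \in Z'\) where \(f(N\theta(x)) = 1-s\).  As \(N \to \infty\), the measure of this set has limit at least \(s|Z'|/2\).

Summing over the balls, we see that for large \(N\) the open set on which \(\phi + \dd\beta \in \mathcal{G}\) has measure at least \(s_0|V|/9\).  It therefore contains a suitable set \(C\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Linfty}]
A closed spin 7-manifold admits \(\sG\) 3-forms, by a theorem of L\^e (see \cite[Thm.\ 1.2]{May3}), and their negatives are \(P_0\)-forms.  By Theorem \ref{main}, there is a smooth closed \(P_0\)-form \(\sigma\) on \(M\) which represents \(\alpha\).  Each point of \(M\) lies in an oriented chart in which \(\sigma\) takes values in \(B \subset \mathcal{O}\).  Triangulate \(M\) so finely that each closed 7-simplex lies in such a chart.

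Let \(V_0 \subset \R^7\) be the interior of one of these simplices, and put \(\phi_0 = \sigma|_{V_0}\).  Given \(V_i\) and \(\phi_i\), apply Lemma \ref{step} on \(V_i\) to obtain \(\beta_i\) and \(C_i\), and set:
\[
\phi_{i+1} = \phi_i + \dd\beta_i, \qquad V_{i+1} = V_i \setminus C_i.
\]
All of the \(\phi_i\) take values in the bounded set \(\mathcal{O}\).  On \(C_i\), the sequence is constant from \(\phi_{i+1}\) onwards and takes values in \(\mathcal{G}\).  Also \(|V_i| \le (1 - s_0/10)^i|V_0|\).  Hence the interiors of the \(C_i\) form an open set of full measure in \(V_0\), on which the \(\phi_i\) converge to a smooth form with values in \(\mathcal{G}\).

Do this in each of the finitely many simplices.  We obtain a form \(\phi\) on \(M\) with the required pointwise properties.  It is the almost everywhere limit of uniformly bounded smooth forms, each of which differs from \(\sigma\) by an exact form.  By dominated convergence, \(\int_M \phi \w \psi = \int_M \sigma \w \psi\) for every smooth closed 4-form \(\psi\).  Taking \(\psi\) exact shows that \(\phi\) is closed as a current, and Poincar\'e duality then gives \([\phi] = \alpha\).
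\end{proof}

The iteration above does not terminate, and nothing in it makes the limit continuous.  By Theorem \ref{criterion}, the one case missing from Theorem \ref{main} is equivalent to the following question.  Is there a smooth path of closed \(\G\) 3-forms on \(\T^7\) which starts at \(\varphi_0\) and has cohomology classes \((1-t)[\varphi_0]\), \(t \in [0,1]\)?

\end{document}
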